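\documentclass[a4paper,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\sm}{\sigma}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfU}{\boldsymbol{U}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfz}{\boldsymbol{z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\divv}{div}

\title{Reaction--diffusion systems with interface conditions:\\
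Short proofs of global existence and weak--strong uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two main theorems of K.~Hopf and B.\,Q.~Tang \emph{(arXiv:2602.22166)}: global existence and weak--strong uniqueness of dissipative renormalised solutions to reaction--diffusion systems with entropy-dissipating bulk and interface rates of arbitrary growth. Existence follows by applying the classical chain rule to convex combinations of truncated approximate solutions, so that neither defect measures nor a chain rule for equations with measure data are needed. Uniqueness follows from a stability estimate for the classical relative entropy. A single logarithmic truncation serves both proofs.
\end{abstract}

\noindent{\small\emph{Keywords and phrases:} bulk--interface systems, renormalised solutions, Mazur's lemma, logarithmic truncation, relative entropy.}

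{\small\tableofcontents}

\section{Introduction}

This article concerns $n$ species that diffuse and react in two disjoint bounded Lipschitz domains $\Om_\pm\subset\R^d$, $d\ge1$, and pass between them through an interface $\Gamma\subseteq\partial\Om_+\cap\partial\Om_-$. Their densities $u^\pm=(u_1^\pm,\dots,u_n^\pm)$ satisfy
\begin{subequations}\label{eq:sys}
\begin{alignat}{2}
\partial_tu_i^\pm-\divv(A_i\nabla u_i^\pm)&=f_i(u^\pm)&&\text{in }(0,\infty)\times\Om_\pm,\\
-A_i\nabla u_i^\pm\cdot\nu^\pm&=r_i^\pm(u^+,u^-)\qquad&&\text{on }(0,\infty)\times\Gamma,\\
-A_i\nabla u_i^\pm\cdot\nu^\pm&=0&&\text{on }(0,\infty)\times(\partial\Om_\pm\setminus\Gamma),
\end{alignat}
\end{subequations}
where $\nu^\pm$ are the outer normals. The rates $f$ and $r$ dissipate the Boltzmann entropy, as those of reversible mass-action kinetics do, but they may grow arbitrarily fast. In particular, $f(u)$ and $r(u^+,u^-)$ are not known to be integrable.

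\paragraph{Renormalised solutions}
For a single domain, Fischer~\cite{Fis15} overcame this obstacle by renormalisation in the spirit of DiPerna and Lions~\cite{DL89}. He prescribes the evolution of $\xi(u)$ for all smooth $\xi$ with compactly supported derivative. At an interface, the densities on both sides must be truncated together. Hopf and Tang~\cite{HT26} achieve this with compositions $\xi(u,u\circ\Phi)$, where $\Phi$ is a local reflection at $\Gamma$. They prove that such solutions exist globally and obey the entropy inequality, and that they agree with a strong solution for as long as there is one.

\paragraph{Objectives and strategy}
Our aim is to prove both theorems more simply, for the same solution concept and without additional hypotheses. We use a truncation $\Theta$ which is the identity below a level $E$, is constant near infinity, and satisfies $|D^2\Theta(s)|\le C\eta/|s|$ for a free parameter $\eta>0$. For $w=(u,u\circ\Phi)$, the terms quadratic in $\nabla w$ in the equation for $\Theta(w)$ are then bounded by $C\eta|\nabla\sqrt w|^2$.

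The difficulty in the existence proof is that the gradients of approximate solutions $w^k$ are only known to converge weakly, whereas the equation for $\xi(w^k)$ is quadratic in them. The argument of~\cite{HT26}, like that of~\cite{Fis15}, first derives equations with defect measures for truncations of the limit. It then shows by a decomposition into level sets that these measures become small, invokes a chain rule for equations with measure data~\cite[Lemma~4]{Fis15}, and finally removes the truncation. We replace these four steps by one observation. Up to an error of order $\eta$ in $L^1$, the equation for $\Theta(w^k)$ is linear in weakly convergent quantities, and this property survives convex combinations. By Mazur's lemma, suitable combinations
\[
\bar v^k=\sum_{j\ge k}\lambda_j^k\,\Theta(w^j)
\]
converge \emph{strongly} in $L^2(0,T;H^1)$. So we can apply the classical chain rule to $\xi(\bar v^k)$ and pass to the limit. Since $\xi\circ\Theta=\xi$ for a suitable fixed $E$, the result is the renormalised equation itself, with an error $C\eta$ in which $\eta$ is arbitrary.

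For uniqueness, \cite{HT26} builds the truncations and reflections into a non-local relative entropy. Its density can be negative, so its coercivity needs a separate proof, and its evolution is estimated in three regimes. We keep the classical relative entropy. The truncations and reflections enter only one short lemma, which says that a renormalised solution satisfies the ordinary weak formulation, with the rates switched off above $E$, up to errors coming from large densities. These errors are absorbed at the end of the standard relative entropy computation.

\paragraph{State of the art}
Before~\cite{HT26}, global results for interface problems required additional structure, such as a scalar equation~\cite{Dis20}, or linear transmission together with at most quadratic reactions~\cite{CP21}. Fischer's existence method has been adapted to other bulk systems in~\cite{CJ19a,FHKM22,FFKT23}, and his uniqueness method~\cite{Fis17} in~\cite{CJ19b,Hop22}. For~\eqref{eq:sys}, the only proofs known to us are those of~\cite{HT26}.

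Several of our ingredients come from these works. The map $\Theta$ combines the shape of the truncations in~\cite{Fis15} with the logarithmic cut-off of~\cite{Fis17}. Compactness through truncations is from~\cite{Fis15}. The absorption of quadratic gradient terms by means of the logarithmic cut-off, and the estimate of the rates in Lemma~\ref{l:rates}, go back to~\cite{Fis17}. From~\cite{HT26} we take the reflections, the partition of unity, and the idea of controlling large values of $u\circ\Phi$ through measure preservation. The reflected equation behind our chart notation is also noted there. What we believe to be new in this context is the convexity argument for existence, and the reduction of uniqueness to the classical relative entropy by Lemma~\ref{l:weak}.

\paragraph{Outline of the paper}
Section~\ref{sec:main} contains the hypotheses, the solution concept, the two theorems and the truncation. Uniqueness is proved in Section~\ref{sec:uniq} and existence in Section~\ref{sec:ex}. The appendix constructs the reflections and recalls the classical chain rule. No result of~\cite{HT26,Fis15,Fis17} is used.

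\section{Main results}\label{sec:main}

\subsection{Hypotheses and notations}

\paragraph{Assumptions on the geometry}
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The sets $\Om_\pm\subset\R^d$ are disjoint bounded Lipschitz domains, and $\Gamma\subseteq\partial\Om_+\cap\partial\Om_-$.
\item\label{G2} The interface $\Gamma$ is a compact embedded $C^1$ hypersurface, possibly with boundary. It lies in an embedded $C^1$ hypersurface $\widetilde\Gamma$ without boundary whose complement has two components $G_\pm\supseteq\Om_\pm$.
\end{enumerate}
We write $\Om=\Om_+\cup\Om_-$, so that $H^1(\Om)=H^1(\Om_+)\times H^1(\Om_-)$.

\paragraph{Assumptions on the coefficients}
Logarithms, roots, quotients and the addition of scalars act on vectors componentwise, and $|s|_1=\sum_i|s_i|$. We call $g:[0,\infty)^m\to\R^m$ \emph{admissible} if it is locally Lipschitz continuous and
\[
g_i(s)\ge0\ \text{ whenever }s_i=0,\qquad g(s)\cdot\log s\le0\ \text{ for all }s.
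\]
Here $0\cdot\log0=0$, and $a\log 0=-\infty$ for $a>0$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} \textsf{Diffusion:} $A_i\in L^\infty(\Om;\R^{d\times d}_{\rm sym})$ and $A_i\ge\mathfrak a I$ a.e.\ for some $\mathfrak a>0$.
\item\label{C2} \textsf{Reactions:} $f:[0,\infty)^n\to\R^n$ is admissible.
\item\label{C3} \textsf{Transmission:} $-r:[0,\infty)^{2n}\to\R^{2n}$ is admissible, where $r=(r^+,r^-)$.
\end{enumerate}
These hypotheses are in force throughout. They are those of~\cite{HT26} without the condition $r^++r^-=0$, which is described there as inessential and which we do not need.

\paragraph{Notations}
For a function $z$ on $\Om$, the bold symbol $\bfz=(z^+,z^-)$ denotes the pair of its traces on $\Gamma$, and $\mathrm{d}S$ is the surface measure. For every $\varepsilon>0$ we have the trace inequality~\cite[Theorem~1.5.1.10]{Gri85}
\begin{equation}\label{eq:trace}
\|\bfz\|_{L^2(\Gamma)}^2\le\varepsilon\|\nabla z\|_{L^2(\Om)}^2+C_\varepsilon\|z\|_{L^2(\Om)}^2,\qquad z\in H^1(\Om).
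\end{equation}
If $\sqrt u\in H^1(\Om)^n$, then $u\in W^{1,1}(\Om)^n$ with $\nabla u_i=2\sqrt{u_i}\nabla\sqrt{u_i}$, and the traces of $u$ are the squares of those of $\sqrt u$. With $\nabla\phi:A\nabla u=\sum_i\nabla\phi_i\cdot A_i\nabla u_i$, we set
\[
\cB(u;\phi)=\int_\Om\big(\nabla\phi:A\nabla u-\phi\cdot f(u)\big)\dd x+\int_\Gamma\boldsymbol\phi\cdot r(\bfu)\dd S .
\]
The weak form of~\eqref{eq:sys} is thus $\langle\partial_tu,\phi\rangle=-\cB(u;\phi)$. The entropy and its dissipation are
\begin{gather*}
H(u)=\int_\Om h(u)\dd x,\qquad h(s)=\sum_{i=1}^n(s_i\log s_i-s_i)\ge-n,\\
\cD(u)=\int_\Om\big(4\nabla\sqrt u:A\nabla\sqrt u-f(u)\cdot\log u\big)\dd x+\int_\Gamma r(\bfu)\cdot\log\bfu\dd S.
\end{gather*}
In expressions $[\,\cdots]_0^T$, the value at $t=0$ is computed from the initial datum.

\subsection{Geometric preliminaries}

A \emph{reflection} at $\beta\in\Gamma$ consists of an open neighbourhood $V_\beta$ of $\beta$ and mutually inverse bi-Lipschitz maps
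\[
\Phi_{\beta,\sm}:\ol\Om_\sm\cap V_\beta\to\ol\Om_{-\sm}\cap V_\beta,\qquad\sm\in\{\pm\},
\]
which exchange the sets $\Om_\pm\cap V_\beta$, preserve Lebesgue measure, and fix every point of $\Gamma\cap V_\beta$. Reflections exist by Lemma~\ref{l:reflection}. We fix an arbitrary one for each $\beta$, which covers the choice made in~\cite{HT26}.

A \emph{chart} consists of a sign $\sm$ and an open set $V$ of one of the two kinds below. It assigns to $u:\Om\to[0,\infty)^n$ a function $w:W\to[0,\infty)^m$ on $W=\Om_\sm\cap V$, together with coefficients $\mathsf A,F,R$.
\begin{itemize}
\item \textsf{Bulk charts:} $V=\R^d\setminus\Gamma$, $m=n$, $w=u$, $\mathsf A=A$, $F=f$, $R=0$.
\item \textsf{Interface charts:} $V=V_\beta$, $m=2n$ and, with $\Phi=\Phi_{\beta,\sm}$,
\begin{gather*}
w=(u,u\circ\Phi),\qquad \mathsf A_i=A_i,\qquad\mathsf A_{n+i}=(D\Phi)^{-1}(A_i\circ\Phi)(D\Phi)^{-\mathsf T},\\
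F(w)=\big(f(u),f(u\circ\Phi)\big),\qquad R(w)=\big(r^\sm(\bfu),r^{-\sm}(\bfu)\big).
\end{gather*}
The last formula makes sense because $w$ has the trace $(u^\sm,u^{-\sm})$ on $\Gamma\cap V$.
\end{itemize}
In both cases $\mathsf A$ is bounded, and $F,R$ are continuous functions of $w$.

For compact $K\subset V$, let $X_K$ be the space of functions in $H^1(\Om_\sm)$ that vanish outside $K$. In an interface chart, we unfold $\phi=(\phi',\phi'')\in X_K^{2n}$ into the function $\phi^\sharp$ which equals $\phi'$ on $W$, $\phi''\circ\Phi^{-1}$ on $\Phi(W)$, and zero elsewhere in $\Om$. Since $\Phi(K\cap\ol\Om_\sm)$ is a compact subset of $V$, this is a bounded operation from $X_K^{2n}$ to $H^1(\Om)^n$. Since $\Phi$ fixes $\Gamma\cap V$, the traces of $\phi^\sharp$ on $\Gamma$ are those of $\phi'$ and $\phi''$; this is clear for Lipschitz functions and follows in general by density. In a bulk chart, $\phi^\sharp$ is the extension by zero. As $\Phi$ preserves measure, a change of variables gives $\int_\Om u\cdot\phi^\sharp\dd x=\int_Ww\cdot\phi\dd x$ and
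\begin{equation}\label{eq:fold}
\cB(u;\phi^\sharp)=\cB_W(w;\phi):=\int_W\big(\nabla\phi:\mathsf A\nabla w-\phi\cdot F(w)\big)\dd x+\int_{\Gamma\cap V}\phi\cdot R(w)\dd S,
\end{equation}
whenever the integrals exist.

\subsection{Solution concept and main results}

\begin{definition}[Dissipative renormalised solutions~\cite{HT26}]\label{def:ren}
Let $u_0:\Om\to[0,\infty)^n$ be measurable with $H(u_0)<\infty$. A function $u:(0,\infty)\times\Om\to[0,\infty)^n$ is a dissipative renormalised solution to~\eqref{eq:sys} with initial datum $u_0$ if it has the following properties.
\begin{enumerate}
\item Regularity: $u_i\in L^\infty(0,\infty;L\log L(\Om))$ and $\nabla\sqrt{u_i}\in L^2((0,\infty)\times\Om)$ for all $i$.
\item Evolution: for every chart, every $\xi\in C^\infty([0,\infty)^m)$ with compactly supported derivative, every $\psi\in C_c^\infty([0,\infty)\times V)$ and a.e.\ $T>0$,
\begin{equation}\label{eq:ren}
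\Big[\int_W\psi\,\xi(w)\dd x\Big]_0^T-\int_0^T\!\!\int_W\partial_t\psi\,\xi(w)\dd x\dd t+\int_0^T\cB_W\big(w;\psi D\xi(w)\big)\dd t=0.
\end{equation}
\item Entropy inequality: for a.e.\ $T>0$,
\begin{equation}\label{eq:edi}
H(u(T))+\int_0^T\cD(u)\dd t\le H(u_0).
\end{equation}
\end{enumerate}
\end{definition}

Only the notation differs from~\cite{HT26}. By~\eqref{eq:fold}, the last integrand in~\eqref{eq:ren} is $\cB(u;(\psi D\xi(w))^\sharp)$. Written out, it gives the two terms of their bulk equation in a bulk chart, and the six terms of their interface equation in an interface chart.

\begin{theorem}[Global existence]\label{thm:ex}
For every measurable $u_0:\Om\to[0,\infty)^n$ with $H(u_0)<\infty$, there is a dissipative renormalised solution to~\eqref{eq:sys} with initial datum $u_0$.
\end{theorem}

\begin{definition}[Strong solutions~\cite{HT26}]
Let $T^*\in(0,\infty]$. A function $U$ is a strong solution on $(0,T^*)$ if, for each $T<T^*$, its components are Lipschitz continuous and strictly positive on each of the sets $[0,T]\times\ol\Om_\pm$, and
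\begin{equation}\label{eq:strong}
\int_0^T\!\!\int_\Om\phi\cdot\partial_tU\dd x\dd t=-\int_0^T\cB(U;\phi)\dd t\qquad\text{for all }\phi\in L^1(0,T;W^{1,1}(\Om)^n).
\end{equation}
\end{definition}

We measure the distance to a strong solution by the classical relative entropy
\[
H(u|U)=\int_\Om\sum_{i=1}^n\Big(u_i\log\frac{u_i}{U_i}-u_i+U_i\Big)\dd x=H(u)-\int_\Om u\cdot\log U\dd x+\int_\Om|U|_1\dd x .
\]

\begin{theorem}[Weak--strong uniqueness and stability]\label{thm:uniq}
Let $U$ be a strong solution on $(0,T^*)$ and let $\ol T<T^*$. There is a constant $C$ such that every dissipative renormalised solution $u$, with any initial datum $u_0$, satisfies
\begin{equation}\label{eq:stab}
H(u(T)|U(T))\le3\mathrm e^{CT}H(u_0|U(0))\qquad\text{for a.e.\ }T\in(0,\ol T).
\end{equation}
In particular, if $u_0=U(0)$, then $u=U$ a.e.\ in $(0,T^*)\times\Om$.
\end{theorem}

\subsection{The truncation}

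Fix $\theta\in C^\infty(\R;[0,1])$ with $\theta=1$ on $(-\infty,0]$ and $\theta=0$ on $[1,\infty)$. For $E\ge2$ and $\eta\in(0,1]$, define a smooth map $\Theta$ of $[0,\infty)^m$ into itself by
\[
\Theta_i(s)=\chi(s)s_i+(1-\chi(s))E,\qquad\chi(s)=\theta\Big(\eta\log\frac{|s|_1}{E}\Big),\quad\chi(0)=1.
\]
From now on, constants depend on $E$ or $\eta$ only if a subscript says so. The map $\Theta$ is the identity for $|s|_1\le E$ and is constant for $|s|_1\ge E\mathrm e^{1/\eta}$. Moreover,
\begin{equation}\label{eq:Theta}
|\Theta(s)|_1\ge E,\quad|\Theta_i(s)-s_i|\le|s|_1,\quad|D\Theta(s)|\le C,\quad|D^2\Theta(s)|\le\frac{C\eta}{|s|_1}\qquad\text{if }|s|_1\ge E.
\end{equation}
Indeed, in this range $|s_i-E|\le|s|_1$, $|D\chi|\le C\eta/|s|_1$ and $|D^2\chi|\le C\eta/|s|_1^2$.

In any chart, for $\sqrt u\in H^1(\Om)^n$ and bounded $\phi\in X_K^m$, the product rule gives
\begin{equation}\label{eq:split}
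\cB_W\big(w;D\Theta(w)^{\mathsf T}\phi\big)=\cL(w;\phi)+\int_W\phi\cdot q\dd x,
\end{equation}
where
\begin{gather*}
\cL(w;\phi)=\int_W\Big(\sum_i\nabla\phi_i\cdot J_i-\phi\cdot p\Big)\dd x+\int_{\Gamma\cap V}\phi\cdot b\dd S,\\
J_i=\sum_jD_j\Theta_i(w)\,\mathsf A_j\nabla w_j,\qquad p=D\Theta(w)F(w),\qquad b=D\Theta(w)R(w),\\
q_i=\sum_{j,l}D_{jl}\Theta_i(w)\,\nabla w_l\cdot\mathsf A_j\nabla w_j .
\end{gather*}
On $\{|w|_1\le E\}$, the integrands of $\cL$ are those of $\cB_W$. Since $|\nabla w|^2\le4|w|_1|\nabla\sqrt w|^2$, we have
\begin{gather}
|J|+|\nabla\Theta(w)|\le C_{E,\eta}|\nabla\sqrt w|,\qquad|p|\le C_{E,\eta},\qquad|b|\le C_{E,\eta},\label{eq:Jpb}\\
|q|\le C\eta\,\ind_{\{|w|_1>E\}}|\nabla\sqrt w|^2.\label{eq:q}
\end{gather}

\section{Weak--strong uniqueness}\label{sec:uniq}

Let $u$, $U$ and $\ol T$ be as in Theorem~\ref{thm:uniq}. Choose $\iota\in(0,1]$ with $\iota\le U_i\le1/\iota$ on $[0,\ol T]\times\Om$, and let $E\ge8n/\iota$. Constants in this section may depend on $U$ and $\ol T$, but not on $u$. For a rate $g$ we write $g_E(s)=\ind_{\{|s|_1\le E\}}g(s)$, and $\cB_E$ denotes the form $\cB$ with $f_E,r_E$ in place of $f,r$.

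\subsection{Relative entropy and elementary estimates}

Set $\cE(t)=H(u(t)|U(t))$ and $y=\sqrt{u/U}-1$. Then $\cE\in L^\infty(0,\ol T)$ and $y\in L^2(0,\ol T;H^1(\Om)^n)$. From $z\log z-z+1\ge(\sqrt z-1)^2$ and
\begin{equation}\label{eq:grady}
2\sqrt{U_i}\,\nabla y_i=2\nabla\sqrt{u_i}-\sqrt{u_i}\,\nabla\log U_i
\end{equation}
we obtain
\begin{equation}\label{eq:y}
\|y\|_{L^2(\Om)}^2\le C\cE,\qquad|\nabla\sqrt u|^2\le C\big(|\nabla y|^2+|u|_1\big).
\end{equation}
Large densities are measured by
\[
M(t)=\int_{\{|u(t)|_1>E/2\}}|u(t)|_1\dd x,\qquad M_\Gamma(t)=\int_\Gamma\ind_{\{|\bfu(t)|_1>E\}}\dd S.
\]
For all sufficiently large $E$,
\begin{equation}\label{eq:tails}
M\le\frac{C}{\log E}\,\cE,\qquad M_\Gamma\le\|\bfy\|_{L^2(\Gamma)}^2.
\end{equation}
The first bound holds because the integrand of $\cE$ is non-negative, and exceeds $C^{-1}|u|_1\log|u|_1$ when $|u|_1$ is large. For the second, note that $|\bfu|_1>E\ge4|\bfU|_1$ forces some component of $\bfy$ to exceed $1$.

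\begin{lemma}[Estimate of the rates]\label{l:rates}
Let $g=f$ or $g=-r$. If $s_i\ge0$ and $S_i\in[\iota,1/\iota]$ for all $i$, then
\[
g_E(s)\cdot\log\frac sS+g(S)\cdot\Big(1-\frac sS\Big)\le C_E\Big|\sqrt{\frac sS}-1\Big|^2 .
\]
\end{lemma}

\begin{proof}
Put $z=\sqrt{s/S}-1$. If $|z|\le1/2$, then $|s|_1\le E$ and the left-hand side equals
\[
g(s)\cdot\Big(\log\frac sS+1-\frac sS\Big)+\big(g(S)-g(s)\big)\cdot\Big(1-\frac sS\Big).
\]
This is at most $C|z|^2$ by Taylor's formula and the local Lipschitz continuity of $g$. If $|z|>1/2$, we drop the term $g_E(s)\cdot\log s\le0$. The rest is at most $C_E(1+|s|_1)\le C_E|z|^2$.
\end{proof}

\subsection{Stability estimate}

The classical computation tests the equation for $u$ with $\log U$. The following lemma bounds the error made in doing so.

\begin{lemma}[Weak formulation up to large densities]\label{l:weak}
Let
\[
\cR_T(\phi)=\Big[\int_\Om\phi\cdot u\dd x\Big]_0^T-\int_0^T\!\!\int_\Om\partial_t\phi\cdot u\dd x\dd t+\int_0^T\cB_E(u;\phi)\dd t.
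\]
For every $\eta\in(0,1]$ and a.e.\ $T\in(0,\ol T)$,
\[
|\cR_T(\log U)|\le C\big(M(0)+M(T)\big)+C\eta\int_0^T\|\nabla y\|_{L^2(\Om)}^2\dd t+C_{E,\eta}\int_0^T(M+M_\Gamma)\dd t.
\]
\end{lemma}

\begin{proof}
Cover $\ol\Om$ by $\R^d\setminus\Gamma$ and finitely many $V_\beta$, and take a subordinate smooth partition of unity. Since $\cR_T$ is linear, it suffices to bound $\cR_T(\phi)$ for $\phi=\ind_{\Om_\sm}\varphi\log U$, where $(\sm,V)$ is a chart and $\varphi\in C_c^\infty(V)$. In an interface chart we identify $\phi$ with $(\phi,0)$, which has $m=2n$ components.

Identity~\eqref{eq:ren} holds for $\psi=\phi_i$ and a.e.\ $T<\ol T$. To see this, extend $\log U_i$ from $[0,\ol T]\times\ol\Om_\sm$ to a compactly supported Lipschitz function, mollify it, and use dominated convergence. We take $\xi=\Theta_i$, sum over $i\le n$ and use~\eqref{eq:split}:
\begin{equation}\label{eq:tested}
\Big[\int_W\phi\cdot\Theta(w)\dd x\Big]_0^T-\int_0^T\!\!\int_W\partial_t\phi\cdot\Theta(w)\dd x\dd t+\int_0^T\Big(\cL(w;\phi)+\int_W\phi\cdot q\dd x\Big)\dd t=0.
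\end{equation}
Now subtract~\eqref{eq:tested} from $\cR_T(\phi)$. We have $|u|_1\le|w|_1$ in $W$ and $|\bfu|_1=|w|_1$ on $\Gamma\cap V$, so all integrands cancel where $|w|_1\le E$. By~\eqref{eq:Jpb}, what remains on $\Gamma$ is at most $C_{E,\eta}\int_0^TM_\Gamma\dd t$. On the set $P(t)=\{x\in W:|w(t,x)|_1>E\}$, the bounds~\eqref{eq:Theta}, \eqref{eq:Jpb}, \eqref{eq:q} and Young's inequality give, for $i\le n$,
\begin{gather*}
|\Theta_i(w)-u_i|\le|w|_1,\qquad|p_i-f_{E,i}(u)|\le C_{E,\eta}|w|_1,\qquad|q|\le C\eta|\nabla\sqrt w|^2,\\
|J_i-A_i\nabla u_i|\le C|\nabla w|\le\eta|\nabla\sqrt w|^2+C_\eta|w|_1.
\end{gather*}
As $\phi$ and its first derivatives are bounded, the lemma follows once we show
\begin{equation}\label{eq:P}
\int_P|w|_1\dd x\le2M,\qquad\int_P|\nabla\sqrt w|^2\dd x\le C\big(\|\nabla y\|_{L^2(\Om)}^2+M\big).
\end{equation}
In a bulk chart this is immediate from~\eqref{eq:y}. In an interface chart, apply the inequality
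\[
(a+a')\ind_{\{a+a'>E\}}\le2a\ind_{\{a>E/2\}}+2a'\ind_{\{a'>E/2\}}
\]
to $a=|u|_1$ and $a'=|u\circ\Phi|_1$. Since $\Phi$ preserves measure, $\int_{P\cup\Phi(P)}|u|_1\dd x=\int_P|w|_1\dd x\le2M$. Since it is also Lipschitz, $\int_P|\nabla\sqrt w|^2\dd x\le C\int_{P\cup\Phi(P)}|\nabla\sqrt u|^2\dd x$. With~\eqref{eq:y}, this proves~\eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniq}]
\emph{Step 1: The classical computation.}
We add the entropy inequality~\eqref{eq:edi}, the definition of $\cR_T(\log U)$, and~\eqref{eq:strong} with $\phi=1-u/U\in L^1(0,T;W^{1,1}(\Om)^n)$. For a.e.\ $T<\ol T$ this yields
\[
\cE(T)-\cE(0)\le\int_0^T\Big(-\cD(u)+\cB_E(u;\log U)+\cB\big(U;\tfrac uU-1\big)\Big)\dd t-\cR_T(\log U).
\]
By~\eqref{eq:grady}, the diffusion terms in the integrand form a square:
\[
-4\nabla\sqrt u:A\nabla\sqrt u+\nabla\log U:A\nabla u+\nabla\frac uU:A\nabla U=-4\sum_iU_i\nabla y_i\cdot A_i\nabla y_i\le-4\mathfrak a\iota|\nabla y|^2.
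\]
Since $f(u)\cdot\log u\le f_E(u)\cdot\log u$, the reaction terms are at most
\[
f_E(u)\cdot\log\frac uU+f(U)\cdot\Big(1-\frac uU\Big)\le C_E|y|^2,
\]
by Lemma~\ref{l:rates}. The same argument with $-r$ in place of $f$ bounds the interface terms by $C_E|\bfy|^2$.

\smallskip\noindent\emph{Step 2: Absorption.}
Lemma~\ref{l:weak}, \eqref{eq:y} and~\eqref{eq:tails} now give
\[
\cE(T)-\cE(0)+(4\mathfrak a\iota-C\eta)\int_0^T\|\nabla y\|_{L^2(\Om)}^2\dd t
\le\frac{C}{\log E}\big(\cE(0)+\cE(T)\big)+C_{E,\eta}\int_0^T\big(\cE+\|\bfy\|_{L^2(\Gamma)}^2\big)\dd t.
\]
Fix $E$ so large that $C/\log E\le1/2$, and $\eta$ so small that $C\eta\le2\mathfrak a\iota$. Then absorb the interface term using~\eqref{eq:trace} with $\varepsilon C_{E,\eta}\le2\mathfrak a\iota$, together with~\eqref{eq:y}. We arrive at $\cE(T)\le3\cE(0)+C_{E,\eta}\int_0^T\cE\dd t$ for a.e.\ $T<\ol T$, and Gronwall's lemma yields~\eqref{eq:stab}. If $u_0=U(0)$, then $\cE=0$ a.e., and hence $u=U$ by~\eqref{eq:y}.
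\end{proof}

\section{Existence of dissipative renormalised solutions}\label{sec:ex}

Let $u_0$ be as in Theorem~\ref{thm:ex}. Constants may now depend on $u_0$. We use the classical chain rule (Lemma~\ref{l:chain}) and three standard results.
\begin{itemize}
\item \textsf{Lions' theorem} \cite[Theorem~10.9]{Bre11}. For $\ell\in L^2(0,T;H^1(\Om)^*)$ and an initial value in $L^2(\Om)$, the linear problem $\langle\partial_tz,\phi\rangle+\int_\Om\nabla\phi\cdot A_i\nabla z\dd x=\langle\ell,\phi\rangle$, $\phi\in H^1(\Om)$, has a unique solution in
\[
\mathcal W_T=L^2(0,T;H^1(\Om))\cap H^1(0,T;H^1(\Om)^*)\subset C([0,T];L^2(\Om)).
\]
\item \textsf{The Aubin--Lions--Simon lemma} \cite[Corollary~4]{Sim87}. A bounded subset of $L^2(0,T;H^1(\Om))$ whose time derivatives are bounded in $L^1(0,T;H^{-d-1}(\Om))$ is relatively compact in $L^2((0,T)\times\Om)$.
\item \textsf{Mazur's lemma} \cite[Corollary~3.8]{Bre11}. The weak limit of a sequence in a Banach space lies in the norm closure of the convex hull of the sequence.
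\end{itemize}

\subsection{Approximate solutions and compactness}

For $k\in\mathbb N$, set $\kappa_k(s)=\theta(|s|_1-k)$ and
\[
f^k(s)=\kappa_k(s)\Big(f(s)+\frac{1-s}k\Big),\quad r^k(s)=\kappa_k(s)\Big(r(s)-\frac{1-s}k\Big),\quad u_{0,i}^k=\min\big\{\max\{u_{0,i},\tfrac1k\},k\big\}.
\]
The terms $(1-s)/k$ will keep the solutions away from zero. We extend $f^k$ and $r^k$ to arguments of any sign by evaluating them at the positive part. They are bounded and globally Lipschitz, and they converge to $f$ and $r$ locally uniformly on the non-negative orthant. A superscript $k$ on $\cB$, $\cB_W$ or $\cL$ indicates that these rates are used.

\begin{lemma}[Approximate solutions]\label{l:approx}
There is a function $u^k$, belonging to $\mathcal W_T^n$ for all $T$, such that $u^k(0)=u_0^k$ and
\begin{equation}\label{eq:approx}
\langle\partial_tu^k,\phi\rangle=-\cB^k(u^k;\phi)\qquad\text{for all }\phi\in H^1(\Om)^n\text{ and a.e.\ }t>0.
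\end{equation}
It satisfies $\delta_k\le u_i^k\le k+1$ for some $\delta_k>0$ and, for all $T>0$,
\begin{multline}\label{eq:edik}
H(u^k(T))+\int_0^T\!\!\int_\Om\Big(4\nabla\sqrt{u^k}:A\nabla\sqrt{u^k}-\kappa_k(u^k)f(u^k)\cdot\log u^k\Big)\dd x\dd t\\
+\int_0^T\!\!\int_\Gamma\kappa_k(\bfu^k)\,r(\bfu^k)\cdot\log\bfu^k\dd S\dd t\le H(u_0).
\end{multline}
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant of $f^k$ and $r^k$. By~\eqref{eq:trace}, there is $\mu>0$ such that
\[
2L\big(\|z\|_{L^2(\Om)}^2+\|\bfz\|_{L^2(\Gamma)}^2\big)\le N(z)^2:=\mu\|z\|_{L^2(\Om)}^2+\mathfrak a\|\nabla z\|_{L^2(\Om)}^2 .
\]
Map $z\in L^2(0,T;H^1(\Om)^n)$ to the solution of the linear problem with rates $f^k(z),r^k(\bfz)$ and initial value $u_0^k$. If two arguments differ by $\hat z$, the difference $\hat u$ of their images satisfies
\[
\frac12\frac{\mathrm d}{\mathrm dt}\Big(\mathrm e^{-2\mu t}\|\hat u\|_{L^2(\Om)}^2\Big)+\mathrm e^{-2\mu t}N(\hat u)^2\le\frac12\mathrm e^{-2\mu t}N(\hat z)N(\hat u),\qquad\hat u(0)=0.
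\]
Hence the map is a contraction for the norm $(\int_0^T\mathrm e^{-2\mu t}N(z)^2\dd t)^{1/2}$. So~\eqref{eq:approx} has a unique solution on each interval $(0,T)$, and therefore a global one.

The rates $f^k$ and $r^k$ vanish as soon as one component of the argument exceeds $k+1$. By admissibility and uniform continuity on $\{|s|_1\le k+1\}$, there is $\delta_k\in(0,1/k]$ such that the $i$th components of $f^k(s)$ and $-r^k(s)$ are non-negative for $s_i\le\delta_k$. Testing the $i$th equation with $(u_i^k-k-1)_+$ and with $-(\delta_k-u_i^k)_+$ shows that the $L^2$ norms of these two functions do not increase. They vanish initially, which proves the pointwise bounds.

Lemma~\ref{l:chain} therefore applies to $h(u^k)$ on each $\Om_\sm$ and gives
\[
H(u^k(T))+\int_0^T\cB^k(u^k;\log u^k)\dd t=H(u_0^k).
\]
We have $(1-s)\cdot\log s\le0$, and $H(u_0^k)\le H(u_0)$ because $u_{0,i}^k$ lies between $u_{0,i}$ and $1$. This proves~\eqref{eq:edik}.
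\end{proof}

All three dissipation terms in~\eqref{eq:edik} are non-negative. Hence, uniformly in $k$,
\begin{equation}\label{eq:apriori}
\sup_{t\ge0}\int_\Om|u^k|_1\log(2+|u^k|_1)\dd x+\int_0^\infty\!\!\int_\Om|\nabla\sqrt{u^k}|^2\dd x\dd t\le C.
\end{equation}

\begin{lemma}[Compactness and entropy inequality]\label{l:compact}
There is a function $u$ with properties 1 and 3 of Definition~\ref{def:ren} such that, along a subsequence and for all $T>0$,
\begin{gather*}
u^k\to u\ \text{ a.e.\ in }(0,\infty)\times\Om,\qquad\bfu^k\to\bfu\ \text{ a.e.\ on }(0,\infty)\times\Gamma,\\
\sqrt{u^k}\rightharpoonup\sqrt u\ \text{ in }L^2(0,T;H^1(\Om)^n).
\end{gather*}
\end{lemma}

\begin{proof}
Only the bulk charts are needed, and we take $\eta=1$. Lemma~\ref{l:chain}, \eqref{eq:approx} and~\eqref{eq:split} give
\[
\partial_t\Theta_i(u^k)=\divv J_i^k+p_i^k-q_i^k
\]
in the sense of distributions on $(0,T)\times\Om$, where $J^k,p^k,q^k$ are formed from $u^k$ and $f^k$. By~\eqref{eq:Jpb}, \eqref{eq:q} and~\eqref{eq:apriori}, for fixed $E$ these three sequences are bounded in $L^1((0,T)\times\Om)$, and $\Theta(u^k)$ is bounded in $L^2(0,T;H^1(\Om)^n)$. Since $H_0^{d+1}$ embeds into $W^{1,\infty}$, the Aubin--Lions--Simon lemma shows that $(\Theta(u^k))_k$ is relatively compact in $L^2$. By~\eqref{eq:Theta} and~\eqref{eq:apriori},
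\[
\sup_k\|u^k-\Theta(u^k)\|_{L^1((0,T)\times\Om)}\le\frac{CT}{\log E}.
\]
As $E$ is arbitrary, $(u^k)_k$ is totally bounded in $L^1((0,T)\times\Om)^n$. A diagonal subsequence converges to some $u\ge0$, in this space for every $T$ and almost everywhere. Then $\sqrt{u^k}\to\sqrt u$ strongly in $L^2$ and, by~\eqref{eq:apriori}, weakly in $L^2(0,T;H^1(\Om)^n)$. By~\eqref{eq:trace}, the traces of $\sqrt{u^k}$ converge in $L^2((0,T)\times\Gamma)$, and hence a.e.\ along a further subsequence.

If $g$ is admissible, each function $-g_i(s)\log s_i$ is lower semicontinuous on $[0,\infty)^m$, with values in $(-\infty,\infty]$. This needs checking only at points $s^0$ with $s_i^0=0$. If $g_i(s^0)>0$, the function tends to $+\infty$ there. If $g_i(s^0)=0$, its lower limit is non-negative, because $g_i(s)\ge-Cs_i$ near $s^0$. We may therefore pass to the limit in~\eqref{eq:edik} by Fatou's lemma, using weak lower semicontinuity for the gradient term. This gives~\eqref{eq:edi} for every $T$ such that $u^k(T)\to u(T)$ a.e.\ in $\Om$, and so for a.e.\ $T$. The regularity follows from~\eqref{eq:edi}.
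\end{proof}

\subsection{Renormalised formulation}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
It remains to verify~\eqref{eq:ren} for the function $u$ of Lemma~\ref{l:compact}. All indices below run through the subsequence chosen there. Fix a chart, functions $\xi$ and $\psi$ as in Definition~\ref{def:ren}, and a time $T$ with $u^k(T)\to u(T)$ a.e. Let $w^k$ and $w$ represent $u^k$ and $u$ in the chart. They inherit the convergences of Lemma~\ref{l:compact}.

Choose $E$ so large that $D\xi=0$ on the convex set $\{s\in[0,\infty)^m:|s|_1\ge E\}$. Then $\xi$ is constant on this set. By~\eqref{eq:Theta}, $\Theta$ maps the set into itself and is the identity outside it. Thus, for every $\eta\in(0,1]$,
\begin{equation}\label{eq:invisible}
\xi\circ\Theta=\xi,\qquad(D\xi)\circ\Theta=D\xi.
\end{equation}
We keep $\eta$ fixed until the end of the proof.

\smallskip\noindent\emph{Step 1: Convex combinations.}
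The sequence $\Theta(w^k)$ is bounded in $L^2(0,T;H^1(W)^m)$ and converges a.e.\ to $\Theta(w)$, so it converges weakly in this space. Mazur's lemma, applied to each tail of the sequence, provides finite convex combinations
\[
\bar v^k=\sum_{j\ge k}\lambda_j^k\,\Theta(w^j)\longrightarrow\Theta(w)\qquad\text{strongly in }L^2(0,T;H^1(W)^m).
\]
Since $D^2\xi(\bar v^k)$ is bounded and converges a.e., it follows with~\eqref{eq:invisible} that
\begin{equation}\label{eq:phik}
\phi^k:=\psi D\xi(\bar v^k)\longrightarrow\phi:=\psi D\xi(w)\qquad\text{strongly in }L^2(0,T;X_K^m),
\end{equation}
where $K\subset V$ is a compact set containing the spatial support of $\psi$. In particular, the traces converge in $L^2((0,T)\times\Gamma)$.

\smallskip\noindent\emph{Step 2: The chain rule.}
By~\eqref{eq:approx} and~\eqref{eq:fold}, we have $\partial_tw^j=-\cB_W^j(w^j;\cdot)$ in $L^2(0,T;(X_K^m)^*)$. Now $\xi(\bar v^k)$ is a smooth function of finitely many $w^j$, and its gradient with respect to $w^j$ is $\lambda_j^kD\Theta(w^j)^{\mathsf T}D\xi(\bar v^k)$. Lemma~\ref{l:chain} and~\eqref{eq:split} therefore give
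\begin{multline}\label{eq:key}
\Big[\int_W\psi\,\xi(\bar v^k)\dd x\Big]_0^T-\int_0^T\!\!\int_W\partial_t\psi\,\xi(\bar v^k)\dd x\dd t+\int_0^T\sum_j\lambda_j^k\,\cL^j(w^j;\phi^k)\dd t\\
=-\sum_j\lambda_j^k\int_0^T\!\!\int_W\phi^k\cdot q^j\dd x\dd t.
\end{multline}
By~\eqref{eq:q} and~\eqref{eq:apriori}, the modulus of the right-hand side is at most $C\eta\|\psi\|_{L^\infty}\|D\xi\|_{L^\infty}$.

\smallskip\noindent\emph{Step 3: Passage to the limit.}
The coefficients $J^j,p^j,b^j$ of $\cL^j(w^j;\cdot)$ converge weakly in $L^2$ to the coefficients $J,p,b$ of $\cL(w;\cdot)$. Indeed, $p^j$ and $b^j$ are uniformly bounded and converge almost everywhere. In
\[
J_i^j=\sum_l\Big(2\sqrt{w_l^j}\,D_l\Theta_i(w^j)\Big)\,\mathsf A_l\nabla\sqrt{w_l^j},
\]
the factor in parentheses is uniformly bounded and converges a.e., while the other factor converges weakly in $L^2$. The convex combinations $\sum_{j\ge k}\lambda_j^k(J^j,p^j,b^j)$ have the same weak limits as $k\to\infty$. In~\eqref{eq:key} they are paired with the strongly convergent functions~\eqref{eq:phik}, so the third term converges to $\int_0^T\cL(w;\phi)\dd t$. This equals $\int_0^T\cB_W(w;\phi)\dd t$, because $\phi$, its gradient and its trace vanish where $|w|_1>E$.

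Finally, $\xi(\bar v^k)\to\xi(\Theta(w))=\xi(w)$ boundedly and almost everywhere, both in $(0,T)\times W$ and at the times $0$ and $T$. Hence the left-hand side of~\eqref{eq:key} converges to that of~\eqref{eq:ren}, whose modulus is therefore at most $C\eta\|\psi\|_{L^\infty}\|D\xi\|_{L^\infty}$. The left-hand side of~\eqref{eq:ren} does not depend on $\eta$, so it vanishes.
\end{proof}

\appendix
\section{Appendix}

\subsection{Existence of reflections}

The construction below is a variant of the one in~\cite[Section~2.2]{HT26}. An additional shear spares us the search for a direction in which both boundaries are graphs.

\begin{lemma}\label{l:reflection}
Under~\ref{G1} and~\ref{G2}, there is a reflection at every $\beta\in\Gamma$.
\end{lemma}

\begin{proof}
We first recall the description of Lipschitz domains by cones (cf.~\cite{Gri85,HMT07}). Call $e\ne0$ an \emph{inward direction} of an open set $O$ at $0\in\partial O$ if there is an open circular cone $\mathcal C$ with axis $e$ such that, for $x,\tilde x$ near $0$,
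\[
x\in\ol O,\quad\tilde x-x\in\mathcal C\quad\Longrightarrow\quad\tilde x\in O.
\]
A Lipschitz domain has an inward direction. Conversely, suppose that $e_d$ is inward, and write $x=(x',x_d)$. For small $\rho$ and $|x'|\ll\rho$, we have $(x',\rho)\in O$ and $(x',-\rho)\notin\ol O$. With $g(x')=\min\{t\in[-\rho,\rho]:(x',t)\in\ol O\}$, it follows that $O=\{x_d>g(x')\}$ near $0$. The function $g$ is Lipschitz, since no difference of two points of its graph lies in $\mathcal C$. Moreover, a local $C^1$ diffeomorphism $\Psi$ fixing $0$ takes an inward direction $e$ to the inward direction $D\Psi(0)e$, because $\Psi(\tilde x)-\Psi(x)=D\Psi(0)(\tilde x-x)+o(|\tilde x-x|)$ as $x,\tilde x\to0$.

All that follows is local near $\beta$. After a rigid motion, $\beta=0$ and $\widetilde\Gamma$ is a $C^1$ graph $x_d=\gamma(x')$. We flatten it by $x\mapsto(x',x_d-\gamma(x'))$. Each side of $\{x_d=0\}$ lies in one of $G_\pm$, and both occur since $0\in\partial\Om_+\cap\partial\Om_-$. So we may assume $\Om_\pm\subseteq\{\pm x_d>0\}$. An inward direction of $\Om_\pm$ is the axis of an open cone in this half-space, and can thus be normalised to $\pm(a_\pm,1)$. Next we apply the shears $x\mapsto(x'-x_da_\pm,x_d)$ on $\{\pm x_d\ge0\}$, which agree on $\{x_d=0\}$. All these changes of coordinates are bi-Lipschitz and preserve measure.

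Now $\pm e_d$ is inward for $\Om_\pm$. Hence $\Om_+=\{x_d>g_+(x')\}$ and $\Om_-=\{x_d<g_-(x')\}$, with Lipschitz functions $g_\pm$ vanishing at $0$. For small $\rho$, the map
\[
\Phi(x)=\big(x',\,g_+(x')+g_-(x')-x_d\big)
\]
is a measure-preserving Lipschitz involution of $V=\{|x'|<\rho,\ |2x_d-g_+(x')-g_-(x')|<\rho\}$. It exchanges the sets $\Om_\pm\cap V$, and also the sets $\ol\Om_\pm\cap V$. It fixes $\Gamma\cap V$ pointwise, since there $x_d=g_+(x')=g_-(x')$. In the original coordinates it is the required reflection.
\end{proof}

\subsection{The classical chain rule}

\begin{lemma}\label{l:chain}
Let $V\subseteq\R^d$ be open, $W=\Om_\sm\cap V$, and $K\subset V$ compact. Suppose that
\[
z\in L^2(0,T;H^1(W)^N)\cap C([0,T];L^2(W)^N),\qquad\partial_tz\in L^2(0,T;(X_K^N)^*),
\]
and that $z$ takes values in a compact convex set $Z$. If $G$ is smooth near $Z$, and $\psi\in C^\infty([0,T]\times\R^d)$ vanishes for $x\notin K$, then
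\[
\Big[\int_W\psi\,G(z)\dd x\Big]_0^T-\int_0^T\!\!\int_W\partial_t\psi\,G(z)\dd x\dd t=\int_0^T\langle\partial_tz,\psi DG(z)\rangle\dd t.
\]
\end{lemma}

\begin{proof}
Extend $z$ evenly across $t=0$ and $t=T$, and mollify in time. The resulting functions $z_\varepsilon$ take values in $Z$ and satisfy the identity, being smooth in $t$. They converge to $z$ in both spaces above, and $\partial_tz_\varepsilon\to\partial_tz$ in $L^2(0,T;(X_K^N)^*)$. Since $D^2G(z_\varepsilon)$ is bounded and converges in measure, $\psi DG(z_\varepsilon)\to\psi DG(z)$ in $L^2(0,T;X_K^N)$. The identity therefore passes to the limit.
\end{proof}

\end{document}
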